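\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the power of two choices\\ in distributed voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed voting, the vertices of a graph try to reach agreement by polling their neighbours. In two-sample voting with two opinions, each vertex polls two random neighbours per step and switches if both disagree with it. Cooper, Els\"asser and Radzik proved that on a random $d$-regular graph with $n$ vertices, an initial imbalance $\nu_0\ge K\sqrt{1/d+d/n}$ lets the majority win in $O(\log n)$ steps with high probability, even against an adversary who moves the opinions around. Their analysis has three phases. The later, shorter analyses depend on eigenvalue theorems for random regular graphs.

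We give a self-contained proof which needs neither the three phases nor the eigenvalue theorems. It uses one property of the graph, an upper bound on the number of two-edge paths with both ends in a given set. One counting argument establishes this property for all set sizes and all degrees. The only tail bounds used are those of Markov and Chebyshev. The companion theorem for expanders follows from the same main lemma.
\end{abstract}

\section{Introduction}

Voting protocols let a network reach consensus by local communication alone. We consider \emph{two-sample voting} on a $d$-regular graph $G=(V,E)$ with $n$ vertices. Each vertex holds opinion $A$ or opinion $B$. In one step all vertices, simultaneously and independently, sample two random neighbours. A vertex whose two samples agree takes their opinion, and any other vertex stays as it is. The letters $A$ and $B$ also denote the sets holding the two opinions. We take $A$ to be the initial majority, and write $\nu_0$ for the initial value of $(|A|-|B|)/n$.

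Cooper, Els\"asser and Radzik~\cite{CER} showed that $A$ wins in $O(\log n)$ steps with high probability in two settings. In the first, $G$ is random and $\nu_0\ge K\sqrt{1/d+d/n}$. In the second, $\nu_0\ge K\lambda_G$, where $\lambda_G=\max\{\lambda_2,|\lambda_n|\}$ and $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of the transition matrix $P$ of the random walk on $G$. We know of two earlier routes to the result for random graphs.

\begin{itemize}
\item The proof in~\cite{CER} treats large, small and very small minorities separately. Large minorities need a martingale estimate for cuts in the configuration model, a bound on the probability that a configuration is simple, and a dyadic partition of the vertices. Smaller minorities need a second drift estimate and a second graph property, which comes from a further enumeration for large $d$ and from Friedman's eigenvalue theorem for small $d$.

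\item Cooper, Els\"asser, Radzik, Rivera and Shiraga~\cite{CERRS} found a much shorter spectral analysis, in which an imbalance of order $\lambda_G^2$ gives a drift towards the majority; see also~\cite{CRRS}. Shimizu and Shiraga~\cite{SS} extended it to other voting rules. For random regular graphs they need only $\nu_0\ge C\max\{1/d,\sqrt{(\log n)/n}\}$, which is a stronger result than the one in~\cite{CER} or here. This route rests on the theorem that $\lambda_G=O(1/\sqrt d)$ for random regular graphs~\cite{BFSU,CGJ,TY}, whose proof is far longer than the analysis of the voting.
\end{itemize}

Our starting point is that the spectral analysis uses very little of the eigenvalue theorem. That theorem controls $\|Px\|^2$ for every real vector $x$, with error $O(\|x\|^2/d)$. The result of~\cite{CER} needs only $0/1$ vectors, and it tolerates an error of order $\|x\|^2(1/\sqrt d+d/n)$. This weaker statement is about the number of two-edge paths, and we prove it by a direct count (Lemma~\ref{lem:random}). That lemma is the contribution of this paper.

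The other ingredients are known, and we include their proofs. The one-step estimate~\eqref{eq:drift} with $\alpha=\lambda_G^2$, Lemma~\ref{lem:expander}, and the idea of finishing with Markov's inequality come from~\cite{CERRS,CRRS}. For expanders our argument is therefore a condensed form of theirs. Lemma~\ref{lem:switch} is a crude version of a switching bound of McKay~\cite{McKay}. Counting sequences of disjoint copies of a subgraph is a standard way to bound an upper tail. It goes back to Erd\H{o}s and Tetali and to Janson; see the survey~\cite{JR}.

\section{Results for two-sample voting}

All graphs are simple, and a random $d$-regular graph is uniform among those on a fixed set of $n$ vertices. The degree may depend on $n$. ``With high probability'' means with probability tending to $1$ as $n\to\infty$.

As in~\cite{CER}, we allow an adversary who knows the graph. It places the opinions initially and may permute them before every step, keeping $|A|$ and $|B|$ unchanged. Neighbours are sampled with replacement. Sampling without replacement is covered in Section~\ref{sec:together}.

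\begin{theorem}\label{thm:random}
Suppose that $G$ is a random $d$-regular graph on $n$ vertices and that
\begin{equation}\label{eq:nu}
\nu_0\;\ge\;280\left(\frac1{\sqrt d}+\frac dn\right).
\end{equation}
Then, with probability $1-O(n^{-1/3})$, every vertex holds opinion $A$ after $O(\log n)$ steps. In particular, this is so if $\nu_0\ge 400\sqrt{1/d+d/n}$.
\end{theorem}

The last sentence is Theorem~1 of~\cite{CER}, with $K=400$.

\begin{theorem}\label{thm:expander}
Suppose that $G$ is any $d$-regular graph on $n$ vertices, that $\nu_0\ge4\lambda_G^2$, and that $\nu_0\sqrt n\to\infty$. Then, with high probability, every vertex holds opinion $A$ after $O(\log n)$ steps.
\end{theorem}

Since $\lambda_G\le 1$, this gives Theorem~2 of~\cite{CER}, whose hypothesis is $\nu_0\ge K\lambda_G$. The condition $\nu_0\sqrt n\to\infty$ is left out of the statement there, but the proof assumes more: it applies \cite[Lemma~2]{CER}, which requires $n\lambda_G^2\ge n^{\Omega(1)}$. When $d=o(n)$ the condition follows from $\nu_0\ge\lambda_G$, because $n/d=\operatorname{tr}P^2\le1+n\lambda_G^2$. For denser graphs it is necessary, as we show in Section~\ref{sec:together}.

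\section{Background material and outline of proof}

For a set $B\subseteq V$, let $b=|B|/n$. Let $d_v^B$ be the number of neighbours of $v$ in $B$, and put $p_v=d_v^B/d$. By regularity, $\sum_v p_v=|B|$. The graph property we use is that, for some small $\alpha$,
\begin{equation}\label{eq:P}
\sum_{v\in V}p_v^2\;\le\;|B|\,(b+\alpha)\qquad\text{for every }B\subseteq V.
\end{equation}
The left-hand side is the expected number of vertices whose two samples both lie in $B$. Lemma~\ref{lem:main} shows that under~\eqref{eq:P} the majority wins quickly. Lemmas~\ref{lem:expander} and~\ref{lem:random} verify~\eqref{eq:P} for expanders and for random graphs. Logarithms are natural, and the constants implied in these statements are absolute.

All we need to know about random regular graphs is the following.

\begin{lemma}[cf.~\cite{McKay}]\label{lem:switch}
Let $H$ be a set of pairs of vertices with $2|H|+2d(d+1)\le\eta dn$, where $\eta<1$. A random $d$-regular graph contains all pairs of $H$ as edges with probability at most
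$\bigl(\frac{d}{(1-\eta)n}\bigr)^{|H|}$.
\end{lemma}

\begin{proof}
Let $\cG(H)$ be the set of $d$-regular graphs containing $H$, and fix $uv\in H$. In a graph from $\cG(H)$, choose an ordered pair $(x,y)$ such that $xy$ is an edge outside $H$, $x$ is not equal or adjacent to $u$, and $y$ is not equal or adjacent to $v$. There are at least $dn-2|H|-2d(d+1)\ge(1-\eta)dn$ choices. The vertices $u,v,x,y$ are distinct, and replacing $uv,xy$ by $ux,vy$ gives a graph in $\cG(H\setminus\{uv\})$. Each graph arises at most $d^2$ times, since the switch can be undone once we name the neighbour $x$ of $u$ and the neighbour $y$ of $v$. Hence $(1-\eta)dn\,|\cG(H)|\le d^2\,|\cG(H\setminus\{uv\})|$, and the lemma follows by induction on $|H|$.
\end{proof}

\section{Analysis of the voting process}

\subsection{The main lemma and its application to expanders}

\begin{lemma}\label{lem:main}
Let $G$ be a regular graph satisfying~\eqref{eq:P} with $0\le\alpha\le2/5$, and suppose that $\delta=\nu_0/2-\alpha>0$. Whatever the adversary does, opinion $B$ survives $\lceil70\log n\rceil$ steps with probability
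\[
O\left(\frac{1}{\delta^2n}+\frac{\log n}{n}\right).
\]
\end{lemma}

The proof is in Section~\ref{sec:mainproof}. We first check the hypothesis for our two classes of graphs.

\begin{lemma}[\cite{CERRS,CRRS}]\label{lem:expander}
Every regular graph satisfies~\eqref{eq:P} with $\alpha=\lambda_G^2$.
\end{lemma}

\begin{proof}
Write the indicator vector of $B$ as $b\one+f$, where $f\perp\one$ and $\|f\|^2\le|B|$. The vector $(p_v)$ equals $b\one+Pf$, and $Pf\perp\one$. So
$\sum_vp_v^2=b^2n+\|Pf\|^2\le|B|(b+\lambda_G^2)$.
\end{proof}

\subsection{Application to random regular graphs}

\begin{lemma}\label{lem:random}
Let $\eps=1/\sqrt d+d/n$. With probability at least $1-1/n$, a random $d$-regular graph on $n$ vertices satisfies~\eqref{eq:P} with $\alpha=68\eps$.
\end{lemma}

\begin{proof}
Fix a set $B$ of size $k=bn\ge1$, and call it \emph{bad} if $\sum_vp_v^2>k(b+68\eps)$. Since $\sum_vp_v^2\le\sum_vp_v=k$, this can happen only if $b+68\eps<1$, which we now assume.

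A \emph{$B$-path} is an ordered triple $(x,v,y)$ in which $x,y\in B$ are distinct neighbours of $v$. Put $r=\lceil\sqrt d\,\rceil$ and $m=2rk\le4k\sqrt d$. Let $Z$ be the number of sequences of $m$ pairwise edge-disjoint $B$-paths in $G$.

\medskip\noindent
{\bf Lower bound on $Z$ when $B$ is bad.}
The number of $B$-paths is then
\[
\sum_vd_v^B(d_v^B-1)\;=\;d^2\sum_vp_v^2-dk\;\ge\;d^2k\,(b+67\eps).
\]
Choose the $m$ paths one at a time. An edge lies in at most $4d$ of the $B$-paths, so the earlier choices never rule out more than $2m\cdot4d\le32\eps d^2k$ of them. Hence
\[
Z\;\ge\;\bigl(d^2k\,(b+35\eps)\bigr)^m .
\]

\noindent
{\bf Upper bound on $\E Z$.}
There are at most $(nk^2)^m$ candidate sequences, and each requires $2m$ distinct edges. Lemma~\ref{lem:switch} applies with $\eta=16\eps$, because $4m+2d(d+1)\le16n\sqrt d+4d^2\le16\eps dn$. Hence
\[
\E Z\;\le\;(nk^2)^m\left(\frac{d}{(1-16\eps)n}\right)^{2m}
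\;\le\;\left(\frac{d^2k\,b}{1-32\eps}\right)^m .
\]

\noindent
{\bf Union bound.}
As $b+35\eps<1$, we have $(b+35\eps)(1-32\eps)\ge b+3\eps$. As $r\eps\ge1$, we have $(1+3\eps/b)^r\ge3r\eps/b\ge3/b$. Markov's inequality for $Z$ therefore gives
\[
\Pr(B\text{ is bad})\;\le\;\left(\frac{b}{b+3\eps}\right)^{2rk}\;\le\;\left(\frac b3\right)^{2k}.
\]
There are $\binom nk\le(3/b)^k$ sets of size $k$. So the probability that some set is bad is at most
\[
\sum_{k=1}^n\left(\frac{k}{3n}\right)^k\;\le\;\frac1n\sum_{k\ge1}\frac{k}{3^k}\;<\;\frac1n. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:mainproof}

Let $b_t$ be the fraction of vertices with opinion $B$ after $t$ steps. Write $\E_t$ for expectation given everything that precedes the sampling in step $t+1$, including the adversary's move.

A vertex holds $B$ after a step exactly when both its samples lie in $B$, or when it held $B$ already and its samples differ. The samples of $v$ differ with probability $2p_v(1-p_v)\le1/2$. So, wherever the adversary has put the opinions, \eqref{eq:P} gives
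\begin{equation}\label{eq:drift}
\E_t\,b_{t+1}\;\le\;\frac1n\sum_vp_v^2+\frac{b_t}2\;\le\;b_t\left(\frac12+\alpha+b_t\right).
\end{equation}
The vertices sample independently, so the conditional variance of $b_{t+1}$ is at most $1/(4n)$.

The factor in~\eqref{eq:drift} is less than $1$ when $b_t$ is below $h=1/2-\alpha\ge1/10$. We start from $b_0=h-\delta$ and show that this gap widens. Put
\[
g_t=\min\left\{\left(\tfrac{41}{40}\right)^t\delta,\ \tfrac1{20}\right\},\qquad T=\lceil70\log n\rceil,
\]
and let $\cE_t$ be the event that $b_s\le h-g_s$ for all $s\le t$. Then $\cE_0$ holds, and~\eqref{eq:drift} implies
\begin{equation}\label{eq:contract}
\E_t\,b_{t+1}\;\le\;(1-g_t)\,b_t\qquad\text{on }\cE_t .
\end{equation}

\noindent
{\bf The event $\cE_T$ is likely.}
We have $h-g_t\ge1/20$ and $g_{t+1}\le g_t+g_t/40$. So on $\cE_t$,
\[
\E_t\,b_{t+1}\;\le\;(1-g_t)(h-g_t)\;\le\;h-g_t-\frac{g_t}{20}\;\le\;h-g_{t+1}-\frac{g_t}{40}.
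\]
By Chebyshev's inequality, $\Pr(\cE_t\setminus\cE_{t+1})\le400/(ng_t^2)$. Summing over $t$,
\begin{equation}\label{eq:fail}
\Pr(\cE_T\text{ fails})\;\le\;\frac{400}n\sum_{t<T}\left(\frac{(40/41)^{2t}}{\delta^2}+400\right)
\;=\;O\left(\frac1{\delta^2n}+\frac{\log n}n\right).
\end{equation}

\noindent
{\bf On $\cE_T$ the minority dies out.}
We may assume $\delta\ge n^{-1/2}$, since otherwise the lemma claims nothing. Then $g_t=1/20$ for all $t\ge21\log n$, and hence for at least $40\log n$ values of $t<T$. The events $\cE_t$ are decreasing, so we can iterate~\eqref{eq:contract} to get
\[
\E\bigl[b_T\one_{\cE_T}\bigr]\;\le\;\prod_{t<T}(1-g_t)\;\le\;\left(\frac{19}{20}\right)^{40\log n}\;\le\;n^{-2}.
\]
If $B$ survives then $b_T\ge1/n$. By Markov's inequality, the probability that $\cE_T$ holds and $B$ survives is at most $1/n$. Together with~\eqref{eq:fail}, this proves the lemma. \qed

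\section{Putting the pieces together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Lemma~\ref{lem:random} and~\eqref{eq:nu}, with probability at least $1-1/n$ the graph satisfies~\eqref{eq:P} with $\alpha=68\eps\le\nu_0/4\le1/4$. Apply Lemma~\ref{lem:main}. Here $\delta\ge\nu_0/4\ge\eps\ge n^{-1/3}$, because one of $1/\sqrt d$ and $d/n$ is at least $n^{-1/3}$. The failure probability is thus $O(n^{-1/3})$. The last sentence of the theorem follows from $\eps\le\sqrt{2(1/d+d/n)}$ and $280\sqrt2<400$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
By Lemma~\ref{lem:expander}, we can apply Lemma~\ref{lem:main} with $\alpha=\lambda_G^2\le\nu_0/4$. Then $\delta\ge\nu_0/4$, so $\delta^2n\to\infty$.
\end{proof}

We end with three remarks, none of which is used above.

\paragraph{Sampling without replacement.}
For $d\ge2$, two distinct random neighbours of $v$ both lie in $B$ with probability at most $p_v^2$. They differ in opinion with probability $2p_v(1-p_v)\,d/(d-1)\le1/2+1/d$. So~\eqref{eq:drift}, and the rest of the proof of Lemma~\ref{lem:main}, hold with $\alpha+1/d$ in place of $\alpha$. Theorem~\ref{thm:random} is unchanged, since $68\eps+1/d\le69\eps\le\nu_0/4$. For any edge $uv$, the vector $\one_u-\one_v$ has Rayleigh quotient $-1/d$, so $1/d\le\lambda_G$. Hence Theorem~\ref{thm:expander} holds with $\nu_0\ge8\lambda_G$ in place of $\nu_0\ge4\lambda_G^2$.

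\paragraph{Weaker expanders.}
Theorem~4 of~\cite{CER} asserts fast consensus when $\lambda_G=3/5-\gamma$ and $b_0\le\gamma/5$. This is also a case of Lemma~\ref{lem:main}, with $\alpha=\lambda_G^2\le9/25$ and $\delta=1/2-\lambda_G^2-b_0\ge7/50+\gamma-\gamma^2\ge7/50$.

\paragraph{The condition $\nu_0\sqrt n\to\infty$ is necessary.}
Suppose that $\lambda_G\le\nu_0=O(n^{-1/2})$. An example is the complete graph, where $\lambda_G=1/(n-1)$, with a lead of any fixed number of votes greater than one. In the notation of Lemma~\ref{lem:expander}, $\sum_v(p_v-b_0)^2=\|Pf\|^2=O(1)$. So all but $O(1)$ vertices have $1/4\le p_v\le3/4$, and $b_1$ has variance $\Theta(1/n)$. Applying~\eqref{eq:drift} to opinion $A$ gives $\E b_1\ge1/2-O(n^{-1/2})$. By the central limit theorem, for any constant $L$ the probability that $b_1\ge1/2+L/\sqrt n$ is bounded away from zero for large $n$. If $L$ is large, Lemma~\ref{lem:main} with the opinions exchanged shows that $B$ then wins with probability at least $1/2$. Thus the initial majority does not win with high probability.

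\end{document}
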